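# The Ramsey density of complete bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ramsey density $m^*(F,r)$ is the infimum of $\max_{H\subseteq G}e(H)/v(H)$ over all graphs $G$ in which every $r$-coloring of the edges yields a monochromatic copy of $F$. For $F=K_{a,b}$ with $b>(a-1)^2$, Mütze and Peter determined this parameter up to an additive error of about 1. We determine it exactly for all but finitely many triples $(a,b,r)$ with $2\le a\le b$ and $r\ge2$. The infimum is attained by a complete bipartite graph.

## 1. Introduction

A graph $G$ is *$(F,r)$-Ramsey* if every coloring of its edges with $r$ colors produces a monochromatic copy of $F$. Rödl and Ruciński [RR] raised the question of how low the density of such a graph can be. They defined the *Ramsey density*
$$m^*(F,r)=\inf\{m(G): G\text{ is }(F,r)\text{-Ramsey}\},\qquad m(G)=\max_{H\subseteq G}\frac{e(H)}{v(H)}.$$
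Few exact values are known. The main one is due to Kurek and Ruciński [KR], who proved that for cliques the infimum is attained by a complete graph.

Consider $F=K_{a,b}$ with $2\le a\le b$, and put
$$p=r(a-1)+1,\qquad q=r(b-1)\binom pa+1.$$
In an $r$-coloring of $K_{p,q}$, every vertex on the side of size $q$ has $a$ edges of one color, and $b$ of these vertices use the same color and the same $a$ neighbors. This observation of Fox and Lin [FL] (see also [Ku, MP]) gives
$$m^*(K_{a,b},r)\le m(K_{p,q})=\frac{pq}{p+q}.\tag{1}$$
The best lower bound known to us is due to Mütze and Peter [MP]. They used Nash-Williams' theorem to show that $m^*(K_{a,b},r)\ge r(a-1)-\varepsilon$ for some $0<\varepsilon<1/2$, provided that $b\ge(a-1)^2+1$. For smaller $b$, and in particular for $K_{a,a}$, the general bounds of [MP, RR] reach only about half of (1).

### 1.1 Our results

We close the gap and remove the condition on $b$, apart from finitely many triples.

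**Theorem 1 (Complete bipartite graphs).** *There is an absolute constant $C$ such that for all integers $b\ge a\ge2$ and $r\ge2$ with $\max\{b,r\}\ge C$ we have*
$$m^*(K_{a,b},r)=\frac{pq}{p+q}.$$

This value is within $3/(r(b-1))$ of $r(a-1)+1$, so the truth lies at the upper end of the interval found in [MP]. The theorem determines $m^*(K_{a,a},r)$ for all large $a$ and all $r\ge2$. For all large $r$ it also gives
$$m^*(C_4,r)=r+1-\frac{(r+1)^2}{r+2+r\binom{r+1}2}.$$
We do not compute $C$, and we do not settle the excluded triples.

Theorem 1 follows from (1) and the next proposition, whose cases miss only finitely many triples.

**Proposition 2 (Coloring sparse graphs).** *There are a constant $a_0$ and a function $r_0$ such that no graph $G$ with $m(G)<pq/(p+q)$ is $(K_{a,b},r)$-Ramsey in any of the following cases:*

- *(I) $b>4p^2$;*
- *(II) $b\le4p^2$ and $r\ge r_0(a)$;*
- *(III) $a\ge a_0$.*

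We split $G$ into layers that induce graphs of bounded degree, and color the layers in turn. A vertex with at least $p$ neighbors in earlier layers must send $a$ edges of one color to them. Hall's theorem distributes these monochromatic stars, and this step produces the exact threshold. The edges inside a layer are colored randomly.

### 1.2 Organization of this paper

Section 2 collects some tools, and Section 3 sets up the induction over the layers. Cases (I), (II) and (III) are proved in Sections 4, 5 and 6. Open questions follow in Section 7.

## 2. Some useful tools

We use Hall's theorem, integrality of flows and Chernoff's bound freely. We also need the Kruskal–Katona theorem [Kr, Ka] in the following form: for integers $x\ge s\ge t$, the members of any family of at least $\binom xs$ sets of size $s$ have at least $\binom xt$ distinct subsets of size $t$.

The next lemma is the general Lovász local lemma [AS, Lemma 5.1.1], applied with $x_B=\Pr[B](1-\varepsilon)^{-|B|}$.

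**Lemma 3 (Local lemma).** *Let $0<\varepsilon<1$. Consider finitely many independent variables and finitely many events, each event $B$ being determined by $|B|$ specified variables. Suppose that for every variable, the sum of $\Pr[B](1-\varepsilon)^{-|B|}$ over the events using it is at most $\varepsilon$. Then some outcome avoids all the events.*

Some of our constraints have unbounded dependencies. For these we use an abstract form of an argument from the study of majority colorings of digraphs, due to Knox and Šámal [KS]; see also [GKP].

**Lemma 4 (Selection lemma).** *Consider a finite nonempty set of states and a finite set of nodes. For nodes $X,Y$, possibly equal, let $f_{XY}$ be a nonnegative function of the state. Let $w_{XY}\ge0$ and $n_X>0$ satisfy $\sum_Yw_{XY}\le n_X/4$. Suppose that for every state and every node $X$ there is a random move to a new state such that:*

- *$f_{YZ}$ changes only if $X\in\{Y,Z\}$;*
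- *after the move, $\mathbb E f_{XY}\le w_{XY}/n_X$ and $\mathbb E f_{YX}\le w_{YX}/n_X$ for all $Y$.*

*Then some state satisfies $\sum_Yf_{XY}<1$ for all $X$.*

*Proof.* The matrix $M=(w_{XY}/n_X)$ has row sums at most $1/4$. Hence $\mu=\mathbf 1^T\sum_{t\ge0}(2M)^t$ is a positive vector with $\mu M\le\mu/2$. Put $\pi_X=\mu_X/n_X$, so that $\sum_Y\pi_Yw_{YX}\le\pi_Xn_X/2$. Choose a state minimizing $\sum_{X,Y}\pi_Xf_{XY}$. Comparing it with the move of $X$ gives
$$\pi_X\sum_Yf_{XY}\le\pi_X\sum_Y\frac{w_{XY}}{n_X}+\sum_Y\frac{\pi_Yw_{YX}}{n_X}\le\frac34\pi_X.\qquad\square$$

In our applications the nodes are disjoint sets of vertices. Each vertex $u$ has a *penalty*, which is a sum of terms depending on the colors at $u$ and at one other vertex $z$. Such a term goes into $f_{XY}$, where $u\in X$ and $z\in Y$. It goes into $f_{XX}$ if the relevant colors at $z$ are fixed.

## 3. Layers, slots and requests

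From now on let
$$k=r(a-1)=p-1,\qquad\kappa=r(b-1),\qquad\rho=\frac{pq}{p+q},\qquad\delta=p-\rho=\frac{p^2}{p+q},$$
and fix a graph $G$ with $m(G)<\rho$. Note that $q-1=\kappa\binom pa$, $p\rho=q\delta$, $q\ge2p$ and $k\le\rho<p$.

We often use the following fact. If $u\ne z$ lie in a $p$-set $P$, then exactly a $1/r$ fraction of the $a$-subsets of $P$ containing $u$ also contain $z$.

### 3.1 Layers

**Lemma 5 (Layers).** *Let $0<\eta<1/2$. There are a partition $V(G)=L_1\cup L_2\cup\cdots$ and numbers $x(u,v)\ge0$, for adjacent $u,v$, with $x(u,v)+x(v,u)=1$ and $\sum_vx(u,v)<\rho$, such that for adjacent $u\in L_i$ and $v\in L_j$*
$$x(u,v)\ge\eta\ \text{ if }j=i,\qquad x(u,v)\le\eta\ \text{ if }j=i+1,\qquad x(u,v)=0\ \text{ if }j>i+1.$$

*Proof.* By the fractional form of Hall's theorem, there is a nonnegative $x$ with $x(u,v)+x(v,u)=1$ and $\sum_vx(u,v)\le m(G)$ for all $u$. Choose one that minimizes $\sum_{(u,v)}\max\{0,\eta-x(u,v)\}$.

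Form a digraph with an arc $uv$ whenever $x(u,v)>0$. Give this arc length $1$ if $x(u,v)\le\eta$, length $-1$ if $x(v,u)<\eta$, and length $0$ otherwise. The length is the rate at which the objective changes when weight moves from $x(u,v)$ to $x(v,u)$. Moving weight around a directed cycle preserves all sums $\sum_vx(u,v)$, so no cycle has negative length.

Hence there is $\phi:V(G)\to\mathbb N$ with $\phi(v)\le\phi(u)+\operatorname{length}(uv)$ for every arc. Its level sets are the required layers. $\square$

We choose $\eta$ separately in each case of Proposition 2. Put $G_i=G[L_1\cup\dots\cup L_i]$ and $\Delta=p/\eta$.

Let $v\in L_i$. Its neighbors in $G_{i-1}$ are its *lower* neighbors. They form the set $N^-(v)$, of size $d(v)$. Its neighbors in $L_i$ are its *inner* neighbors, and their number is $h(v)$. We name the edges at $v$ accordingly. Put
$$\sigma(v)=\sum_{w\in L_{i+1}}x(v,w),\qquad\omega(v)=\sigma(v)+\eta h(v),$$
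where $x$ is zero on non-edges. Lemma 5 gives
$$\sigma(v)<\rho-(1-\eta)d(v)-\eta h(v),\tag{2}$$
$$\sum_{u\in N^-(v)}x(u,v)>d(v)-\rho+\omega(v).\tag{3}$$
In particular $d(v)+h(v)<\Delta$. If $\eta\le1/(2p)$, then $d(v)\le p$.

The lower edges of $v$ are colored *evenly* if exactly $\max\{d(v)-k,0\}$ colors are used $a$ times and all others at most $a-1$ times. The colors used $a$ times, and their edges, are *special* at $v$. We write $N_c^-(v)$ for the lower neighbors joined to $v$ in color $c$. To *color $v$* means to color its lower edges evenly.

### 3.2 Slots and requests

Suppose that $G_i$ is colored without a monochromatic $K_{a,b}$. A *slot* is a pair $(A,c)$ consisting of an $a$-set $A\subseteq V(G_i)$ and a color $c$. Its *blockers* are the vertices of $G_i$ joined to all of $A$ in color $c$.

A slot with $t$ blockers consists of $\operatorname{cap}(A,c)=b-1-t$ *units*. Put $\operatorname{cap}(A)=\sum_c\operatorname{cap}(A,c)$. Thus $A$ has $\kappa-\operatorname{cap}(A)$ blockers in total. A vertex $v\in L_{i+1}$ *occupies* $(A,c)$ if $N_c^-(v)=A$.

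**Lemma 6 (Copies without inner edges).** *Suppose that the vertices of $L_{i+1}$ are colored evenly and each slot $(A,c)$ is occupied at most $\operatorname{cap}(A,c)$ times. Then every monochromatic $K_{a,b}$ in $G_{i+1}$ contains an edge inside $L_{i+1}$.*

*Proof.* Any other copy meets $L_{i+1}$ in exactly one of its sides. The opposite side $A$ lies in some $N_c^-(v)$, so it has size $a$. The $b$ vertices on the first side then block or occupy $(A,c)$, which is impossible. $\square$

A *request* $R$ consists of a set $V_R\subseteq V(G_i)$, a set $C_R$ of colors, and weights $y_{uR}\ge0$ for $u\in V_R$, with total $s(R)>\delta$. Its slots are the pairs $(A,c)$ with $A\subseteq V_R$ and $c\in C_R$. Its *demand* is $D(R)=\lceil s(R)/\delta\rceil-1$.

A $p$-set $P$ is a *class* if $S_P=\{v\in L_{i+1}:N^-(v)=P\}$ is nonempty. We regard each class as a request with vertex set $P$, all $r$ colors, and weights $y_{uP}=\sum_{v\in S_P}x(u,v)$. Only vertices of $L_i$ have positive weights, and $\sum_Py_{uP}\le\sigma(u)$. Put $\omega(P)=\sum_{v\in S_P}\omega(v)$. By (3),
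$$s(P)>\delta|S_P|+\omega(P),\qquad D(P)\ge|S_P|+\lfloor\omega(P)/\delta\rfloor.\tag{4}$$

For a vertex $u$ and a family $\mathcal F$ of requests containing $u$, define
$$y_u(\mathcal F)=\sum_{R\in\mathcal F}y_{uR},\qquad\operatorname{val}_u(\mathcal F)=\frac{\rho}{\kappa\binom{p-1}{a-1}}\sum\operatorname{cap}(A,c).$$
The last sum runs over the distinct slots of requests in $\mathcal F$ with $u\in A$.

Call $u$ *clean* if it has no neighbor in $G_i$. Call $(u,\mathcal F)$ *tight* if $u$ is clean, $y_u(\mathcal F)\le\rho$, and $\mathcal F$ contains a class $P$ with $V_R\subseteq P$ for all $R\in\mathcal F$.

**Lemma 7 (Allocation lemma).** *Suppose that every pair $(u,\mathcal F)$ with $y_u(\mathcal F)>0$ is tight or satisfies*
$$\operatorname{val}_u(\mathcal F)\ge(1+2\delta/\rho)\,y_u(\mathcal F).\tag{5}$$
*Then the requests $R$ can be given pairwise disjoint sets $U_R$ of $D(R)$ units from their own slots.*

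*Proof.* We check Hall's condition for a family $\mathcal R$ of requests. Let $\mathcal R_u$ consist of its members containing $u$, and call $u$ tight if $(u,\mathcal R_u)$ is tight.

Suppose that all vertices of some class $P\in\mathcal R$ are tight. Then every request in $\mathcal R$ that meets $P$ lies inside $P$. These requests have total demand less than $p\rho/\delta=q$, and $P$ offers $q-1$ units that no other request in $\mathcal R$ can use. We may remove them. So assume that every class in $\mathcal R$ has a non-tight vertex.

Divide the capacity of each slot $(A,c)$ of $\mathcal R$ among the vertices of $A$. If all of them are tight, each receives the fraction $1/a$. Otherwise put $\varepsilon=r/(q-1)$, and give each tight vertex the fraction $(1+\varepsilon)/a$ and each other vertex $(1-(a-1)\varepsilon)/a$. These fractions sum to at most 1.

Under equal division, $u$ would receive $\frac{q-1}{q\delta}\operatorname{val}_u(\mathcal R_u)$ in total. A tight vertex has value $\rho$, and at least a $1/r$ fraction of its slots contain a non-tight vertex. It therefore receives at least
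$$\frac{q-1}{q\delta}\,\rho\Big(1+\frac1{q-1}\Big)=\frac\rho\delta\ge\frac{y_u(\mathcal R_u)}\delta.$$
By (5) and $q\ge2p$, a non-tight vertex receives at least
$$\frac{q-p}{q\delta}\Big(1+\frac{2p}q\Big)y_u(\mathcal R_u)\ge\frac{y_u(\mathcal R_u)}\delta.$$
Summing over $u$ proves Hall's condition. $\square$

Writing $y=y_u(\mathcal F)$, note that (5) holds if $\operatorname{val}_u(\mathcal F)\ge2y$. It also holds if $y\le\rho$ and $\operatorname{val}_u(\mathcal F)\ge y+2\delta$.

### 3.3 The inductive step

At step $i$ we are given a coloring of $G_{i-1}$ without a monochromatic $K_{a,b}$, and the sets $U_R$ for the requests made by $L_i$. We have three tasks:

1. Color the vertices of $L_i$, using a separate allocated unit each time a slot is occupied.
2. Color the edges inside $L_i$ so that none lies in a monochromatic $K_{a,b}$ of $G_i$.
3. Verify the hypothesis of Lemma 7 for the requests made by $L_{i+1}$.

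By Lemma 6, this proves that $G$ is not Ramsey. Below, inner edges are those of $L_i$, the letter $P$ denotes classes of $L_{i+1}$, and $Q$ denotes classes of $L_i$. Once $u$ is fixed, the *weight* of a set of classes is the sum of their weights $y_{uP}$.

Let $u\in P\cap L_i$. Every blocker of a set $A\ni u$ is a lower or an inner neighbor of $u$. Let $\beta^-(u,P)$ and $\beta^0(u,P)$ be the average numbers of lower and inner blockers, over all $a$-sets with $u\in A\subseteq P$. Then
$$\operatorname{val}_u(P)=\rho-\frac\rho\kappa\big(\beta^-(u,P)+\beta^0(u,P)\big),\qquad\beta^-\le d(u),\quad\beta^0\le h(u).\tag{6}$$
If $\operatorname{cap}(A)\ge t$ for all $A\ni u$, and $\mathcal F$ contains $P$ and another class $P'$, then the sets through $u$ and a vertex of $P'\setminus P$ give
$$\operatorname{val}_u(\mathcal F)\ge\operatorname{val}_u(P)+\frac{\rho t}{r\kappa}.\tag{7}$$
Suppose that all requests are classes with their original weights and that $\delta\le1/2$. Then clean vertices need no further attention: one class gives a tight pair, and two classes give value at least $\rho+1$.

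Finally, we say that $u\in L_i$ and $z\in V(G_i)\setminus\{u\}$ *agree* at $w\in N^-(u)$ if $zw$ is an edge of the same color as $uw$. Let $\operatorname{ag}(u,z)$ count these agreements. It is symmetric when $z\in L_i$, and it bounds the number of lower blockers of every $A\supseteq\{u,z\}$.

## 4. Proof of Proposition 2 for large $b$

Let $b>4p^2$ and $\eta=1/(2p)$. Then $d(v)\le p$ for all $v$, and both $\rho/\kappa$ and $2\delta$ are at most $\eta/2$.

By (4), each vertex with $d(v)=p$ can take its own unit. Color the vertices accordingly, and color the inner edges arbitrarily. A copy of $K_{a,b}$ containing an inner edge would give some vertex of $L_i$ degree at least $b>\Delta$ in $G_i$, which is impossible.

If $u\in L_i$ is not clean, then (2) and (6) give
$$\operatorname{val}_u(P)\ge\rho-\tfrac\eta2\big(d(u)+h(u)\big)\ge\sigma(u)+2\delta$$
for every class $P\ni u$. This proves case (I).

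## 5. Proof of Proposition 2 for many colors

Fix $a$, let $r$ be large and $b\le4p^2$, and put $\eta=r^{-3/4}$. Implied constants depend only on $a$. A quantity is *tiny* if it is $O(r^{-t})$ for every fixed $t$.

We have $\Delta=O(r^{7/4})$, $\delta=O(r^{1-a})$ and $\delta/p>r^{-a-3}$. By (2), $d(v)\le k+J$, where $J=1+2p\eta=\Theta(r^{1/4})$. Note that $\delta J^a=o(1)$ and $\delta=o(\eta)$.

### 5.1 The lower edges

A vertex $u\in L_i$ with $d(u)=k+j>k$ holds $j$ units, with disjoint sets and distinct colors. For $j=1$ the unit comes from its class; for $j\ge2$ see Section 5.3. These units fix its special edges. We call the other lower edges of any vertex of $L_i$ *ordinary*.

A *random coloring* of $u$ maps its ordinary edges by a uniformly random injection to tokens, $a-1$ of each non-special color. Any $t\le r/4$ ordinary edges receive prescribed colors with probability at most $(2/r)^t$. Since $d(u)\le ar$, if every ordinary edge has a list of at most $\lambda$ colors, then
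$$\Pr[\text{at least }t\text{ edges receive a color from their list}]\le(2a\lambda)^t/t!.\tag{8}$$

Let $\operatorname{ag}^*(u,z)$ count only those agreements in which neither edge is a special edge of a vertex of $L_i$. Thus $\operatorname{ag}\le\operatorname{ag}^*+2aJ$.

For $v\in L_{i+1}$ and $u\in N^-(v)\cap L_i$, call $v$, and also the set $N^-(v)$, *clear* for $u$ if $\operatorname{ag}^*(u,z)\le r^{1/8}$ for all $z\in N^-(v)\setminus\{u\}$.

A color $c$ is *dangerous* for an inner edge $uv$ if it is special at neither end and some edge of color $c$ joins $N_c^-(u)$ to $N_c^-(v)$.

**Lemma 8 (Lower edges).** *The vertices of $L_i$ can be colored so that the following hold for all $u\in L_i$.*

- *(a) $\operatorname{ag}^*(u,z)\le r^{1/8}$ whenever $z\ne u$ is adjacent in $G_i$ to an inner neighbor of $u$.*
- *(b) Every inner edge at $u$ has at most $r^{1/4}$ dangerous colors.*
- *(c) The sum of $x(u,v)$ over all $v\in L_{i+1}$ that are not clear for $u$ is less than $r^{-a-3}$.*
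- *(d) The classes with $\beta^-(u,P)>d(u)/5$ have weight $O(1)$.*

*Proof.* Suppose that some vertices have been colored in accordance with (a) and (b), and give another vertex $u$ a random coloring. Condition (a) is symmetric for $z\in L_i$ and involves $r^{O(1)}$ vertices $z$. By (8) it fails with tiny probability.

Let $v$ be a colored inner neighbor of $u$. Give each ordinary edge $uw$ the list of all colors $c$, non-special at $v$, in which $w$ has an edge to $N_c^-(v)$. By (a) for $v$ and $w$, this list has size at most $r^{1/8}$. So (8) shows that (b) also fails with tiny probability.

Hence colorings satisfying (a) and (b) exist. We take them as the states in Lemma 4. The nodes are single vertices, and a move is a random coloring conditioned on (a) and (b). Let $\operatorname{ag}'(u,z)$ count the agreements on ordinary edges of $u$. The penalty of $u$ is
$$r^{a+3}\sum_{v\in L_{i+1}}x(u,v)\,\big|\{z\in N^-(v)\setminus\{u\}:\operatorname{ag}^*(u,z)>r^{1/8}\}\big|+\frac1{24ak\,d(u)}\sum_Py_{uP}\sum_{z\in P\setminus\{u\}}\operatorname{ag}'(u,z).$$
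The second part is omitted if $d(u)=0$. In it, each possible agreement at a vertex $w$ is a separate term. This term belongs to $f_{uz}$ if $zw$ is an ordinary edge of $z\in L_i$, and to $f_{uu}$ otherwise.

After a move of either node to which a term belongs, an event in the first part has tiny probability, and an agreement has probability at most $3/r$. These bounds on the expectations sum to at most $o(1)+3\rho/(24ar)\le1/4$. Lemma 4, with all $n_X=1$, gives a state in which every penalty is less than 1. This proves (c).

By Markov's inequality, outside a set of classes of weight $240a$, the average of $\operatorname{ag}'(u,z)$ over $z\in P\setminus\{u\}$ is at most $d(u)/10$. If $u$ has special edges, they add at most $aJ\le d(u)/10$. Since $\beta^-(u,P)$ is at most the average of $\operatorname{ag}(u,z)$, (d) follows. $\square$

### 5.2 The inner edges

**Lemma 9 (Inner edges).** *The inner edges can then be colored so that the following hold.*

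- *(e) No monochromatic $C_4$ in $G_i$ contains an inner edge.*
- *(f) Every $a$-set meeting $L_i$ has at most $r/10$ blockers in $L_i$.*
- *(g) For every $u\in L_i$, the classes with $\beta^0(u,P)>\eta h(u)/5$ have weight at most 1.*

*Proof.* Put $t=\lceil r^{1/8}\rceil$. For each ordered pair $(u,w)$ of adjacent vertices in $L_i$ we first choose a family $\mathcal N_{uw}$ of $r^{O(1)}$ classes with the following property. Let $Z$ be any set of inner neighbors of $w$. If the classes with $|P\cap Z|\ge t$ have weight at least $1/\Delta$ at $u$, then one of them lies in $\mathcal N_{uw}$.

To find it, take $\lceil\rho\Delta^2\rceil$ independent samples, each equal to $P$ with probability $y_{uP}/\rho$ and empty with the remaining probability. Each of the at most $2^\Delta$ sets $Z$ fails with probability at most $e^{-\Delta}$.

Now color each inner edge independently and uniformly from the colors that are neither dangerous for it nor special at one of its ends. There are at least $r/2$ such colors. We apply Lemma 3 with $\varepsilon=1/2$ to four types of events. For each type we bound the sum of $\Pr[B]2^{|B|}$ at a given edge.

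1. *A 4-cycle of inner edges is monochromatic.* Orient each edge from an end that carries $x$-weight at least $1/2$, so that out-degrees are at most $2p$. Choosing the tail of the opposite edge and then its head shows that an edge lies in at most $4p\Delta$ such cycles. The sum is $O(p\Delta r^{-3})=o(1)$.

2. *Both edges of an inner path $vuv'$ receive a color $c$, where $v$ and $v'$ agree in color $c$ at some vertex.* Only non-special colors can occur, so by (a) the sum is $O(\Delta r^{1/8}r^{-2})=o(1)$.

3. *For some $u\in L_i$, some $z\ne u$ in $G_i$, and a given set of $n=\lceil r/10\rceil$ common neighbors $w\in L_i$, each $uw$ has the color of $zw$.* The sum is at most $r^{O(1)}\binom\Delta{n-1}(8/r)^n$, which is tiny.

4. *A given set of $t$ inner edges from $w$ to a class in some $\mathcal N_{uw}$ is monochromatic.* The sum is at most $r^{O(1)}\binom p{t-1}(4/r)^{t-1}$, which is tiny.

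So all these events can be avoided. A 4-cycle containing an inner edge has two, three or four vertices in $L_i$. It is prevented from being monochromatic by the choice of allowed colors, by type 2 and by type 1, respectively. This gives (e), and type 3 gives (f).

For (g), fix $u$ and an inner neighbor $w$. Let $Z$ be the set of inner neighbors joined to $w$ in the color of $uw$. By type 4, the classes with $|P\cap Z|\ge t$ have weight less than $1/\Delta$. In every other class, $w$ blocks at most a fraction $(t+a)/k=o(\eta)$ of the sets $A\ni u$. Summing over $w$ proves (g). $\square$

By (e), no monochromatic $K_{a,b}$ contains an inner edge.

### 5.3 The requests of the next layer

If $v$ is clear for $u$, then (f) and $\kappa\ge r$ imply that
$$\operatorname{cap}(A)\ge2\kappa/3\qquad\text{whenever }u\in A\subseteq N^-(v).$$

Consider $v\in L_{i+1}$ with $d(v)=k+j$ and $j\ge2$. Put $x'(u)=x(u,v)$ if $v$ is clear for $u$, and $x'(u)=0$ otherwise. By (3) and (c), these numbers sum to at least $j/3$, and each is at most $\eta$. Sort $N^-(v)$ by $x'$ and deal it cyclically into $j$ groups. Each group has at least $r/(2J)$ vertices and total $x'$ at least $1/4$.

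Assign the colors to the groups uniformly at random. By Chernoff's bound and a union bound, some assignment has two properties:

- each group gets at least $r/(2J)$ colors;
- for every $A\subseteq N^-(v)$ with $\operatorname{cap}(A)\ge2\kappa/3$, the colors of each group contribute at least $\kappa/(2J)$ to $\operatorname{cap}(A)$.

Each group, with its colors and the weights $5\delta x'(u)$, forms a *partial request*. Its demand is at least 1, so an allocation supplies $v$ with the units used in Section 5.1. A partial request $R$ with $y_{uR}>0$ satisfies $\operatorname{val}_u(R)=\Omega(\rho J^{-a})$.

We now verify the hypothesis of Lemma 7. Let $y=y_u(\mathcal F)>0$. We have $y\le\sigma(u)$, and the partial requests contribute at most $5\delta\rho=o(\rho J^{-a})$ to $y$.

*Suppose first that no class in $\mathcal F$ is clear for $u$.* By (c), the classes contribute less than $r^{-a-3}$ to $y$. If some partial request has positive weight at $u$, then $\operatorname{val}_u(\mathcal F)\ge2y$. Otherwise $\mathcal F$ contains a class $P$. Some $u^*\in P$ has $y_{u^*P}>\delta/p$, so $P$ is clear for $u^*$. The sets through $u$ and $u^*$ give $\operatorname{val}_u(P)\ge2\rho/(3r)\ge2y$.

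*Suppose now that some class $P\in\mathcal F$ is clear for $u$.* Then $\operatorname{val}_u(\mathcal F)\ge2\rho/3$, so we may assume that $y>\rho/3$.

If $u$ is clean and the pair is not tight, some request in $\mathcal F$ contains a vertex $z\notin P$. Its slots through $u$ and $z$ add $\Omega(J^{1-a})\ge2\delta$ to $\operatorname{val}_u(P)=\rho$.

If $u$ is not clean, then by (d) and (g) some class in $\mathcal F$ has $\beta^-+\beta^0\le(d(u)+\eta h(u))/5$. Since $\rho/\kappa\le2$, (2) and (6) give $\operatorname{val}_u(\mathcal F)\ge\sigma(u)+\eta/2\ge y+2\delta$.

This proves case (II).

## 6. Proof of Proposition 2 for large $a$

Let $a$ be large and put $\eta=r^{-a^{2/3}}$. All estimates in this section are uniform in $b$ and $r$. A quantity is *negligible* if it is at most $r^{-\gamma a}$ for an absolute constant $\gamma>0$.

Both $p$ and $\Delta$ are $r^{o(a)}$, and $\eta$ is smaller than any fixed negative power of $p$. Since $k/a\ge r^{0.9}$, the number $\delta\le p^2/\binom pa$ is negligible. Every vertex has $d(v)\le p$, and all requests are classes.

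We strengthen the induction hypothesis: *no monochromatic $K_{a-1,a-1}$ in $G_j$ contains an edge inside $L_j$*, for every $j<i$. Since lower edges are colored evenly, it follows that $G_{i-1}$ has no monochromatic $K_{a+1,a+1}$.

### 6.1 Admissible colorings

For $d(v)\le k$, a *uniform coloring* of $v$ is a uniformly random injection of its lower edges to $k$ tokens, $a-1$ of each color. For $d(v)=p$, it is a uniformly random even coloring. In both cases, for $Z\subseteq N^-(v)$ of size $t\le a$,
$$\Pr[Z\subseteq N_c^-(v)]\le\binom at\Big/\binom kt\le r^{-0.9t}.\tag{9}$$

Let $uv$ be an inner edge. A pair of colorings of $u$ and $v$ is *dangerous* if, for some $c$, there is a $K_{a-2,a-2}$ of color $c$ with one side in $N_c^-(u)$ and the other in $N_c^-(v)$.

We bound the probability of this event. For an $(a-2)$-set $B\subseteq N^-(u)$, let $n(B)$ be the number of its common neighbors of color $c$ in $N^-(v)$. We have $\binom n{a-2}\le a^2+a^3\binom n{a+1}$ for every $n$. Since there is no monochromatic $K_{a+1,a+1}$, we also have $\sum_B\binom{n(B)}{a+1}\le a^2\binom p{a+1}$. So there are at most $p^{O(1)}\binom k{a-2}$ relevant copies of $K_{a-2,a-2}$. By (9), independent uniform colorings form a dangerous pair with probability at most
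$$p^{O(1)}\Big/\binom k{a-2}\le\xi^2,\qquad\text{where }\xi=r^{-a/3}.$$

A coloring of $u$ is *atypical* if, for some inner neighbor $v$, it forms a dangerous pair with a uniform coloring of $v$ with probability more than $\xi$. A uniform coloring is atypical with probability at most $\Delta\xi$.

A coloring of some of the vertices of $L_i$ is *admissible* if:

- no vertex has an atypical coloring, and no inner edge carries a dangerous pair;
- $|N_c^-(v)\cap N_c^-(v')|<0.9a$ for all $c$, whenever $v\ne v'$ have a common inner neighbor.

By (9), a uniform coloring of $v$ violates the last condition for a given $v'$ with probability at most $r\,2^{0.47a}r^{-0.81a}$. Hence a uniform coloring of one more vertex destroys admissibility only with negligible probability.

We define the *standard move* at $v$ as follows. If $d(v)\le k$, take a uniform coloring. If $d(v)=p$ and $Q=N^-(v)$, choose uniformly a unit of $U_Q$ not held by another vertex, and then a uniformly random even coloring that occupies its slot. In both cases, condition on admissibility.

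The conditioning event has probability $1-o(1)$. This is clear if $d(v)\le k$ or $h(v)=0$. In the remaining case, (4) shows that more than $\omega(Q)/\delta\ge\eta/\delta$ units are available. Before conditioning, each coloring is then at most $q\delta/\eta\le p^2/\eta$ times as likely as under the uniform distribution.

In particular, successive standard moves produce an admissible coloring of $L_i$.

### 6.2 The inner edges

**Lemma 10 (Inner edges).** *Given an admissible coloring of $L_i$ and weights with $\sum_Py_{uP}\le\rho$, the inner edges can be colored so that:*

- *no monochromatic $K_{a-1,a-1}$ in $G_i$ contains an inner edge;*
- *for each $u\in L_i$, the classes with $\beta^0(u,P)>\eta^2h(u)$ have weight at most $\eta^2$.*

*Proof.* Suppose that a monochromatic $K_{a-1,a-1}$ has $s\ge1$ and $s'\ge1$ vertices of $L_i$ on its two sides. The case $s=s'=1$ would give a dangerous pair. If $s'\ge2$, admissibility gives $a-1-s<0.9a$, and symmetrically. Thus $s,s'\ge n:=\lceil a/11\rceil$. It suffices to avoid monochromatic copies of $K_{n,n}$ inside $L_i$.

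Color the inner edges independently and uniformly. An edge lies in at most $\Delta^{2n}$ copies of $K_{n,n}$, each monochromatic with probability $r^{1-n^2}$. These probabilities have negligible sum.

For an inner edge $uw$, let $\theta(u,w,P)$ be the fraction of the sets $A$ with $u\in A\subseteq P$ that $w$ blocks. Condition on $uw$ having color $c$. Put $g(z)=1$ for $z\in N_c^-(w)$ and $g(z)=1/r$ otherwise. Then $w$ blocks $A$ with probability at most $\prod_{z\in A\setminus\{u\}}g(z)$. Maclaurin's inequality gives
$$\mathbb E\,\theta(u,w,P)\le\Big(\frac1r+\frac ak\Big(1-\frac1r\Big)\Big)^{a-1}\le r^{-(a-1)/3}.$$
Hence the event $\sum_Py_{uP}\theta(u,w,P)>\eta^4$ has negligible probability. It depends only on the inner edges at $w$, and each edge is used by at most $2\Delta$ such events.

Lemma 3 with $\varepsilon=1/(2\max\{n^2,\Delta\})$ avoids both types of events. Summing over $w$ gives $\sum_Py_{uP}\beta^0(u,P)\le\eta^4h(u)$, and Markov's inequality completes the proof. $\square$

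This maintains the induction hypothesis. It also implies the following:
$$\text{if }A\text{ meets }L_i\text{ and }(A,c)\text{ has a blocker in }L_i\text{, then it has at most }a-2\text{ blockers.}\tag{10}$$
We call the exceptional classes in Lemma 10 *crowded* for $u$.

### 6.3 The case $b>a$

Take any admissible coloring and apply Lemma 10. By (10), a set meeting $L_i$ has at most $p$ blockers. Since $\kappa\ge ra$, we have $p/\kappa\le1-1/(2a)$. Thus $\operatorname{val}_u(P)\ge\rho/(2a)\ge1/2$ for all $u\in P\cap L_i$. This proves (5) if all classes in $\mathcal F$ are crowded for $u$.

If $u$ is not clean and $P$ is not crowded, then (2) and (6) give
$$\operatorname{val}_u(P)\ge\rho-\Big(1-\frac1{2a}\Big)\big(d(u)+\eta^2h(u)\big)\ge\sigma(u)+\frac\eta2,$$
which again proves (5).

### 6.4 The case $b=a$

Here $\kappa=k$, and lower blockers can use up the entire capacity of a set. We therefore choose the admissible coloring so that vertices in a common class disagree. This requires two changes to the weights.

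First, replace the weights $y_{uP}$, for $u\in P\cap L_i$, by nonnegative numbers that have the same sums over $u$ and over $P$, and that minimize $\sum y_{uP}^2$. We keep the notation $y_{uP}$. Call $P$ the *favorite* of $u$ if $y_{uP}>\rho/2$.

Second, if $r=2$, we use in Lemma 7 the enlarged weights
$$y'_{uP}=y_{uP}\frac{s'(P)}{s(P)},\qquad s'(P)=\max\big\{s(P),\min\{p^5s(P),p^{10}\eta\}\big\}.$$
For $r\ge3$ put $y'=y$. Demands only increase. The same was done in the previous step, and a demand is at least half of its total weight divided by $\delta$. So (4) gives, for the classes $Q$ of $L_i$,
$$|U_Q|\ge p^4\omega(Q)/\delta\qquad\text{if }r=2\text{ and }\omega(Q)<p^5\eta.\tag{11}$$
The word "weight" below still refers to $y$.

**Lemma 11 (Disagreement).** *There is an admissible coloring of $L_i$ with the following properties.*

- *(i) Every class contains a vertex $u\in L_i$ and a vertex $z\ne u$ with $\operatorname{ag}(u,z)<k$.*
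- *(ii) If $k/4<d(u)\le k$, the classes containing some $z\ne u$ with $\operatorname{ag}(u,z)=d(u)$ have weight at most $\eta^2$ at $u$.*
- *(iii) If $d(u)\le k/4$ and $u$ has a favorite, then the favorite contains some $z\ne u$ with $\operatorname{ag}(u,z)\le0.9d(u)$.*

*Proof.* We color the vertices in three phases.

**Phase 1: vertices with $d(u)\ge k$.** Property (i) is automatic unless all vertices of $P\cap L_i$ belong to this phase. Call such a class *critical*.

In a critical class, the vertices with $y_{uP}\ge\delta/(2p)$ carry total weight more than $\delta/2$. By integrality of flows, we can choose one of them, $u_P$, in each critical class so that every $u$ is chosen at most $\lceil2\sigma(u)/\delta\rceil$ times. By the lower bound on $y_{uP}$, it is also chosen at most $2p\sigma(u)/\delta$ times. Fix any $z_P\in P\setminus\{u_P\}$.

The states are the admissible colorings of the vertices of this phase, together with the units they hold. Each vertex is a node by itself, with one exception: if $r=2$ and $\omega(Q)<p^5\eta$, then all of $S_Q$ forms one node. To move a node, erase its colors, release its units, and apply standard moves to its members, treating those with inner neighbors first.

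We choose $n_X$ so that after the move of $X$,
$$\Pr[\operatorname{ag}(u,z)\ge k]\le1/n_X\qquad\text{for all }u\in X\text{ and all colored }z\ne u.$$
Here the vertices of $G_{i-1}$ count as colored.

If $X=\{u\}$ and $d(u)=k$, then $u$ has at least $\binom k{a-1}=\frac ap\binom pa\ge a/\delta$ even colorings. So we can take $n_X=a/(2\delta)$.

Now let $X\subseteq S_Q$. Let $\nu=|U_Q|-|S_Q|+|X|$ be the number of units available to $X$, and let $\tau$ be the number of even colorings occupying a given slot. Given the colors at $z$, at most $pr$ colorings of $u$ have $k$ agreements. Each of them has probability at most $3a/(\nu\tau)$, as we now check.

For a single vertex this is immediate. In a larger node, at most $p^5$ members have inner neighbors, and if there are any, then $\nu>\eta/\delta$. Each of these members receives any given unit with probability at most $2/\nu$, conditional on the earlier ones. The remaining members receive a uniformly random injection into the remaining units. So each of them receives any given unit with probability at most $3/\nu$, even conditional on one other member. Since agreement is symmetric, this also covers $z\in X$.

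Thus we can take $n_X=\nu\tau/(3apr)$. Writing $\sigma(X)=\sum_{u\in X}\sigma(u)$, we have $\nu\tau\ge p^4\sigma(X)/\delta$, for the following reasons.

- If $r\ge3$, then $\nu>\omega(Q)/\delta$ and $\tau\ge((r-1)!)^{a-1}\ge p^4$.
- If $r=2$ and $\omega(Q)\ge p^5\eta$, then $\nu>p^5\eta/\delta$, while $\sigma(u)<p\eta$ by (2).
- In the remaining case, apply (11).

The penalty of $u$ is the number of critical classes with $u_P=u$ and $\operatorname{ag}(u,z_P)\ge k$. If $d(u)=k$, we add
$$\eta^{-2}\sum_Py_{uP}\,\big|\{z\in P\setminus\{u\}:\operatorname{ag}(u,z)=d(u)\}\big|.\tag{12}$$
Vertices $z$ of later phases cannot contribute, since $d(z)<k$. Let $w_{XY}$ be the sum of the coefficients of the indicator terms in $f_{XY}$.

If $d(u)=k$, then $\sigma(u)\le2$, and so $\sum_Yw_{XY}\le5/\delta+2k\eta^{-2}\le n_X/4$. If $X\subseteq S_Q$, then $\sum_Yw_{XY}\le2p\sigma(X)/\delta\le n_X/4$. Lemma 4 now gives (i), as well as (ii) for $d(u)=k$.

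**Phase 2: vertices with $k/4<d(u)<k$.** Keep Phase 1 fixed. Use single vertices as nodes, standard moves, and the penalty (12). A vertex $z\in L_i$ can contribute only if $d(z)\ge d(u)$, so Phase 3 is irrelevant.

In a uniform coloring, $\lceil k/4\rceil$ given edges receive prescribed colors with probability at most $(4/(3r))^{k/4}\le r^{-k/8}$. We may therefore take $n_X=r^{k/8}/2$. The coefficients in (12) sum to at most $k\rho\eta^{-2}\le n_X/4$. Lemma 4 gives the rest of (ii).

**Phase 3: vertices with $d(u)\le k/4$.** Fix an order of $V(G)$. If $u$ has a favorite $P$, let $z(u)$ be the first vertex of $P\setminus\{u\}$.

We claim that every cycle $u_1,\dots,u_n$ of the map $z$ has length 2. Let $P_j$ be the favorite of $u_j$, with indices taken cyclically. For all $j$, move a small amount of weight from $y_{u_jP_j}$ to $y_{u_{j+1}P_j}$. This preserves all sums and changes $\sum y_{uP}^2$ at the rate
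$$2\sum_j\big(y_{u_jP_{j-1}}-y_{u_jP_j}\big).$$
The rate is negative unless all $P_j$ coincide. So they coincide, and every $u_j$ is one of the first two vertices of this class. The claim follows.

Color the vertices so that $u$ comes after $z(u)$, except for one vertex in each 2-cycle. Suppose that $z=z(u)$ is already colored. A uniform coloring of $u$ has $|N^-(u)\cap N(z)|/r$ agreements with $z$ in expectation. By Markov's inequality, some admissible choice satisfies
$$\operatorname{ag}(u,z)\le0.9\,|N^-(u)\cap N(z)|.$$
In a 2-cycle, this one inequality serves both vertices. This proves (iii). $\square$

Take the coloring from Lemma 11 and apply Lemma 10. By (10), a set $A$ meeting $L_i$ has $\operatorname{cap}(A)\ge1$ whenever it has fewer than $k$ lower blockers. By (i), each class $P$ therefore contains a pair $T_P$ such that $\operatorname{cap}(A)\ge1$ whenever $T_P\subseteq A\subseteq P$. Hence
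$$\operatorname{val}_u(P)\ge\frac{(a-1)(a-2)}{k(k-1)}\ge\frac1{2r^2}\qquad\text{for all }u\in P.\tag{13}$$

**Lemma 12 (Surplus).** *Let $u\in L_i$, and let $\mathcal F$ be a nonempty family of classes containing $u$. Then $\operatorname{val}_u(\mathcal F)\ge y_u(\mathcal F)+p^{-3}$, unless $d(u)=0$ and $|\mathcal F|=1$. In that case, either $u$ is clean or $\operatorname{val}_u(\mathcal F)\ge y_u(\mathcal F)+\eta/2$.*

*Proof.* Write $d=d(u)$ and $h=h(u)$. Suppose that $d=p$, or that every class in $\mathcal F$ is crowded or exceptional in (ii). Then $y_u(\mathcal F)\le p\eta$, and (13) suffices.

Otherwise choose $P\in\mathcal F$ that is neither crowded nor exceptional. By (2) and (6),
$$\operatorname{val}_u(P)-\sigma(u)\ge(1-\eta)d-\Big(1+\frac1k\Big)\beta^-(u,P)+\frac{\eta h}2.\tag{14}$$

If $d=0$, the right side is $\eta h/2$. A second class adds at least $1/r$ by (7).

If $k/4<d\le k$, then $\beta^-\le d-1$. So the right side is at least $1/k-\eta k\ge p^{-3}$.

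Finally let $1\le d\le k/4$. The right side of (14) is at least $-1/3$. Lower blockers alone exhaust at most $r/4$ colors of any $A\ni u$, so (10) gives $\operatorname{cap}(A)\ge3r/4$. If $|\mathcal F|\ge2$, a second class therefore adds at least $3/4$ by (7). If $\mathcal F=\{P\}$ and $P$ is not the favorite of $u$, then (6) gives $\operatorname{val}_u(P)\ge\rho/2+1\ge y_{uP}+1$. If $P$ is the favorite, then (iii) gives $\beta^-\le d(1-0.1/r)$, and the right side of (14) is at least $d(0.1/r-1/k-\eta)\ge p^{-3}$. $\square$

Since $\delta$ is negligible, Lemma 12 verifies the hypothesis of Lemma 7 when $r\ge3$.

It remains to handle the enlarged weights for $r=2$. Write $y'=y'_u(\mathcal F)$, and put
$$j=\lceil\sqrt a\,\rceil,\qquad N=\binom{2a-4+j}{j}\le(3a)^j.$$

*If $|\mathcal F|=1$*, then either the weight is unchanged and Lemma 12 applies, or $y'\le p^{10}\eta$ and (13) gives $\operatorname{val}_u(\mathcal F)\ge2y'$.

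*If $2\le|\mathcal F|\le N$*, then $y'\le y_u(\mathcal F)+Np^{10}\eta\le y_u(\mathcal F)+p^{-3}/2$. So Lemma 12 implies (5) for $y'$.

*If $|\mathcal F|>N$*, choose for each $P\in\mathcal F$ a pair $T'_P\subseteq P\setminus\{u\}$ with $T_P\subseteq T'_P\cup\{u\}$. Consider the $(2a-4)$-sets $P\setminus(T'_P\cup\{u\})$, placed in disjoint copies of $V(G)$ according to $T'_P$. By the Kruskal–Katona theorem, they have at least
$$\binom{2a-4+j}{a-3}\ge1.9^j\binom{2a-4}{a-3}\ge\frac{1.9^j}8\binom{p-1}{a-1}$$
subsets of size $a-3$. Adding the corresponding pair and $u$ to such a subset gives a set $A$ with $\operatorname{cap}(A)\ge1$, and each $A$ arises at most $a^2$ times. Since $y'\le p^5\rho$, we obtain
$$\operatorname{val}_u(\mathcal F)\ge\frac{1.9^j}{8a^2}\ge2p^6\ge2y'.$$

This proves case (III), and completes the proofs of Proposition 2 and Theorem 1. $\square$

## 7. Concluding remarks and open questions

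- We conjecture that equality holds in (1) for all $b\ge a\ge2$ and $r\ge2$. Our probabilistic estimates do not reach small parameters. In the smallest case the conjecture says that $m^*(C_4,2)=21/10$, while the lower bound from [MP] is $11/6$.

- For the excluded triples with $b>a(a-1)$, one can at least remove the term $\varepsilon$ from the bound of [MP]. If $m(G)\le r(a-1)$, orient $G$ with out-degrees at most $r(a-1)$, and use each color at most $a-1$ times on the out-edges of each vertex. A monochromatic $K_{a,b}$ would give $ab\le(a-1)(a+b)$, a contradiction.

- For even cycles of length at least 6, the bounds of [MP] still leave a gap of about 1. It would be interesting to know whether a suitable version of the allocation lemma determines these Ramsey densities as well.

## References

[AS] N. Alon and J. Spencer. *The Probabilistic Method*. Wiley, third edition, 2008.

[FL] J. Fox and K. Lin. The minimum degree of Ramsey-minimal graphs. *J. Graph Theory* 54 (2007), 167–177.

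[GKP] A. Girão, T. Kittipassorn and K. Popielarz. Generalised majority colourings of digraphs. arXiv:1701.03780.

[Ka] G. Katona. A theorem of finite sets. In *Theory of Graphs (Tihany, 1966)*, Academic Press, 1968, 187–207.

[Kr] J. Kruskal. The number of simplices in a complex. In *Mathematical Optimization Techniques*, University of California Press, 1963, 251–278.

[KR] A. Kurek and A. Ruciński. Two variants of the size Ramsey number. *Discuss. Math. Graph Theory* 25 (2005), 141–149.

[KS] F. Knox and R. Šámal. Linear bound for majority colourings of digraphs. arXiv:1701.05715.

[Ku] A. Kurek. *The density of Ramsey graphs*. PhD thesis, AMU Poznań, 1997.

[MP] T. Mütze and U. Peter. On globally sparse Ramsey graphs. arXiv:1108.1102.

[RR] V. Rödl and A. Ruciński. Lower bounds on probability thresholds for Ramsey properties. In *Combinatorics, Paul Erdős is Eighty*, Vol. 1, János Bolyai Math. Soc., 1993, 317–346.
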